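\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\newcommand{\Proof}{\medskip\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\hm}{\hat{\mathbf m}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gs}[1]{\langle #1\rangle}

\title{On single-sum fermionic expressions\\ for the Forrester-Baxter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express every finitised Virasoro character $\chi^{p,p'}_{a,b,c}(L)$ of the Forrester-Baxter models, and hence every minimal model character $\chi^{p,p'}_{r,s}$, as one fermionic sum with non-negative terms. The summand depends only on $p$ and $p'$. It involves the usual particle numbers together with \emph{boundary variables} that take the values $0$ and $1$. This removes the restriction to Takahashi lengths from the identities of Foda and Welsh. Unlike Welsh's general expressions, ours involve no recursion to smaller models and no negative terms.

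We then show that the boundary variables cannot in general be dropped. When $p'$ is prime, a single fundamental fermionic form of the usual kind exists only for Takahashi lengths. This holds both for the polynomials and for the characters, even if a term from a smaller model is allowed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}

Each Virasoro character $\chi^{p,p'}_{r,s}$ of the minimal model $M(p,p')$ is a limit of polynomials $\chi^{p,p'}_{a,b,c}(L)$ that count weighted paths in the lattice models of Forrester and Baxter \cite{FB}. The characters and the polynomials have simple \emph{bosonic} expressions, whose terms alternate in sign. Kedem, Klassen, McCoy and Melzer \cite{KKMM} found that many characters also have \emph{fermionic} expressions, whose terms are positive. In the best cases such an expression is one multiple sum. Its summand is a power of $q$ with quadratic exponent, times Gaussian polynomials with linear arguments. The quadratic and linear forms belong to the model, and the labels of the character only shift them.

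For general $p$ and $p'$, the appropriate forms were found by Berkovich and McCoy \cite{BM}, and sums built on them are called \emph{fundamental fermionic forms}. Berkovich, McCoy and Schilling \cite{BMS} treated the case in which $a$ is one of the special heights known as Takahashi lengths. Foda and Welsh \cite[Theorems 8.1 and 8.2]{FW} proved combinatorially that one fundamental form suffices when both $a$ and $b$ are Takahashi lengths or their reflections, for suitable $c$. Their first theorem sometimes needs an extra term from a smaller model. Their second absorbs this term by modifying the Gaussian polynomials.

The most general result that we know is Welsh's \cite{Welsh}, which covers all labels at some cost. His expressions are sums of up to $4^n$ fundamental forms, indexed by the leaves of two trees, where $n$ is the height of the continued fraction of $p'/p$. They are recursive, and he observes that modified Gaussians no longer account for the extra terms. For some $b$, his polynomial expressions have negative coefficients.

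In this work we show that one positive, non-recursive sum covers all cases, provided that it includes some bounded variables. We also show that, for prime $p'$, the hypothesis of Foda and Welsh describes exactly the cases in which one fundamental form suffices.

\subsection{Overview of results and methods}

Section 1 recalls the bosonic expressions. Sections 2 and 3 concern the doubly bounded polynomials of Burge \cite{Burge}, which depend on two lattice points in a rectangle. One operation moves a point by a unit step. A second, the Burge transform, shrinks the rectangle by one step of Euclid's algorithm. Both operations are known, and Foda, Lee and Welsh \cite{FLW} used them to treat special labels.

The Burge transform fails for certain parameters \cite{SW}. Our main device is to keep both points on the staircase path just below the diagonal of the rectangle, where it never fails. The steps needed to do this are recorded by the \emph{descents} of Section 4. They play the role of the branched chains of \cite{BMS} and the trees of \cite{Welsh}, but are defined by linear inequalities.

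The identities are stated and proved in Section 5. Theorem \ref{Main} gives every $\chi^{p,p'}_{a,b,c}(L)$ as a single sum, and Theorem \ref{Char} does the same for every $\chi^{p,p'}_{r,s}$. Theorem \ref{Hook} extends the polynomial identity, for $L\ge p'$, to the further generating functions of \cite{ABBBFV} for partitions with prescribed hook differences.

Section 6 contains the converse results, Theorems \ref{No1} and \ref{No2}. They rest on the multiplicative independence of cyclotomic units. We also show there that, for prime $p'$, any triangular system without boundary variables needs at least $(p'-3)/2$ Gaussian polynomials to cover all heights. For $M(55,89)$ this number is $43$, whereas Theorem \ref{Main} uses $7$. The converse results are not proved for composite $p'$.

\section{Finitised characters}

\subsection{Gaussian polynomials}

Let $(q)_m=\prod_{i=1}^m(1-q^i)$. For integers $m$ and $n$, put
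\[
\gs{m,n}=\qb{m+n}{m}=\frac{(q)_{m+n}}{(q)_m(q)_n}\quad\text{if } m,n\ge0,
\]
and $\gs{m,n}=0$ otherwise. For all integers $m$ and $n$,
\begin{equation}\label{Pascal}
\gs{m,n}=q^n\gs{m-1,n}+\gs{m,n-1}+\delta_{m,0}\delta_{n,0}.
\end{equation}
We also define $\gs{m,n}'=\gs{m,n}$ for $m\ne0$, and $\gs{0,n}'=1$ for every integer $n$. Both $\gs{m,n}$ and $\gs{m,n}'$ have non-negative coefficients. Congruences are taken modulo $2$ throughout.

\subsection{Bosonic expressions}

Fix coprime $p$ and $p'$ with $1\le p<p'$ and $p'\ge3$. For $1\le a,b<p'$, $L\ge0$ with $L\equiv a+b$, and $r\in\Z$, define
\begin{equation}\label{Bos}
\begin{split}
B_{a,b,r}(L)={}&\sum_{\lambda\in\Z}q^{\lambda^2pp'+\lambda(p'r-pa)}\qb{L}{\frac{L+a-b}2-p'\lambda}\\
&-\sum_{\lambda\in\Z}q^{(\lambda p+r)(\lambda p'+a)}\qb{L}{\frac{L-a-b}2-p'\lambda}.
\end{split}
\end{equation}
A Forrester-Baxter path is a sequence $h_0=a,h_1,\dots,h_L=b$ in $\{1,\dots,p'-1\}$ with steps $\pm1$. Its weight depends on $p$ and on a further height $c=b\pm1$. We need only the following formula for the generating function \cite{FB}, \cite[\S1.3]{FW}:
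\[
\chi^{p,p'}_{a,b,c}(L)=B_{a,b,r}(L),\qquad r=\lfloor pc/p'\rfloor+(b-c+1)/2 .
\]
Here $r$ is either $\lfloor pb/p'\rfloor$ or $\lceil pb/p'\rceil$. More generally, when $0\le r\le p$ and $0\le b-r\le p'-p$, the polynomial (\ref{Bos}) counts partitions with prescribed hook differences \cite{ABBBFV}. For $1\le r<p$, its limit as $L\to\infty$ is the normalised character \cite{RC}
\begin{equation}\label{Rocha}
\chi^{p,p'}_{r,a}=\frac1{(q)_\infty}\sum_{\lambda\in\Z}\bigl(q^{\lambda^2pp'+\lambda(p'r-pa)}-q^{(\lambda p+r)(\lambda p'+a)}\bigr).
\end{equation}

Replacing $\lambda$ by $-\lambda$ in the first sum of (\ref{Bos}), and by $-\lambda-1$ in the second, gives
\begin{equation}\label{Refl}
B_{a,b,r}(L)=B_{p'-a,p'-b,p-r}(L).
\end{equation}
We may therefore assume that $p'r>pb$. In particular, \emph{every $\chi^{p,p'}_{a,b,c}(L)$ is of the form $B_{a,b,r}(L)$ with $r=\lceil pb/p'\rceil$}, after reflecting $a$ and $b$ if necessary.

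\section{Doubly bounded generating functions}

\subsection{The depth of a point}

Let $P$ and $Q$ be coprime positive integers. The \emph{$(P,Q)$-rectangle} is the set of lattice points $v=(v_1,v_2)$ with $0\le v_1\le P$ and $0\le v_2\le Q$. The \emph{depth} of a lattice point $v$ is $Qv_1-Pv_2$.

Points of equal depth differ by a multiple of $(P,Q)$. So a point of positive depth in the rectangle is determined by its depth, and only $(0,0)$ and $(P,Q)$ have depth $0$. If $v$ has positive depth, then $v-(1,0)$ and $v+(0,1)$ also lie in the rectangle. Their depths are smaller by $Q$ and by $P$ respectively.

\begin{lemma}\label{Chain}
Each $d$ with $0<d<P+Q$ is the depth of a point of the $(P,Q)$-rectangle. If $(\alpha,\beta)$ is the difference of two such points, then $\alpha\beta\ge0$.
\end{lemma}

\Proof For $0<i<P+Q$, consider the point
\[
\bigl(\lceil Pi/(P+Q)\rceil,\ \lfloor Qi/(P+Q)\rfloor\bigr).
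\]
Its depth is the least positive residue of $-Pi$ modulo $P+Q$, so each $d$ occurs once. Both coordinates are non-decreasing in $i$.
\cqfd

These points form the interior of the lower Christoffel path.

\subsection{Burge's polynomials}

Let $v$ and $v'$ be points of the rectangle with depths $d,d'\ge0$, and put $(\alpha,\beta)=v'-v$. For integers $M\equiv\alpha$ and $N\equiv\beta$, set
\[
x=\tfrac12(M+\alpha),\quad \bar x=\tfrac12(M-\alpha),\quad y=\tfrac12(N-\beta),\quad \bar y=\tfrac12(N+\beta).
\]
Following \cite{Burge}, define
\begin{equation}\label{X}
X^{P,Q}_{d,d'}(M,N)=\sum_{\lambda\in\Z}\sum_{\theta=0}^1(-1)^\theta q^{E}\gs{x+h,y-k}\gs{\bar x-h,\bar y+k},
\end{equation}
where
\[
(h,k)=\lambda(P,Q)+\theta v,\qquad E=k(h+\alpha)+(1-\theta)\lambda d.
\]
If either congruence fails, we set $X^{P,Q}_{d,d'}(M,N)=0$. The polynomial clearly vanishes when $M<0$ or $N<0$.

The product of Gaussians in (\ref{X}) is $G(M,N;e,e')$, where
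\begin{gather}
G(M,N;e,e')=\gs{\tfrac12(M+e),\tfrac12(N-e')}\,\gs{\tfrac12(M-e),\tfrac12(N+e')},\nonumber\\
(e,e')=(2h+\alpha,2k+\beta)=2\lambda(P,Q)+v'+(2\theta-1)v.\label{evec}
\end{gather}
The vector $(e,e')$ has depth $d'+(2\theta-1)d$.

\begin{lemma}\label{Basic}
\begin{enumerate}
\item $X^{P,Q}_{d,d'}(M,N)=X^{Q,P}_{d',d}(N,M)$.
\item $X^{P,Q}_{d,d'}(M,N)=0$ if $d=0$ or $d'=0$.
\item $X^{P,Q}_{d,d'}(0,0)=\delta_{d,d'}$ if $d,d'>0$.
\item In each term of (\ref{X}) other than $\lambda=\theta=0$, we have $ee'\ge0$. If $0<d,d'<P+Q$, this holds in that term too.
\end{enumerate}
\end{lemma}

\Proof (1) The map $v\mapsto v^*=(Q-v_2,P-v_1)$ to the $(Q,P)$-rectangle preserves depth, and $v^*-v'^*=(\beta,\alpha)$. So on the right side, $(x,y,\bar x,\bar y)$ is replaced by $(\bar y,\bar x,y,x)$. The term $(\lambda,0)$ on the left equals the term $(\lambda,0)$ on the right, because $d'-d=Q\alpha-P\beta$. The term $(\lambda,1)$ on the left equals the term $(-\lambda-1,1)$ on the right, in which $(h,k)$ is replaced by $(-k-\beta,-h-\alpha)$.

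(2) If $v$ is $(0,0)$ or $(P,Q)$, terms with equal $(h,k)$ cancel in pairs. For $d'=0$, use (1).

(3) A non-zero term has $(e,e')=(0,0)$. Taking depths gives $\theta=0$ and $d=d'$, and then $\lambda=0$.

(4) The first claim follows from (\ref{evec}), since $v$ and $v'$ lie in the rectangle. The second is Lemma \ref{Chain}.
\cqfd

\subsection{Moving the points}

\begin{lemma}\label{Move}
Let $d,d'>0$, $M\equiv\alpha$ and $N\equiv\beta$. If $d'\ge\max(P,Q)$, then
\begin{equation}\label{MoveA}
X^{P,Q}_{d,d'}(M,N)=q^{y}X^{P,Q}_{d,d'-Q}(M-1,N)+X^{P,Q}_{d,d'-P}(M,N-1),
\end{equation}
provided that $\min(M,N)<0$ or $QM+PN>d-d'$. If $d\ge\max(P,Q)$, then
\begin{equation}\label{MoveB}
X^{P,Q}_{d,d'}(M,N)=X^{P,Q}_{d-Q,d'}(M-1,N)+q^{\bar x}X^{P,Q}_{d-P,d'}(M,N-1),
\end{equation}
provided that $\min(M,N)<0$ or $QM+PN>d'-d$.
\end{lemma}

\Proof If $\min(M,N)<0$, everything vanishes. Otherwise, apply (\ref{Pascal}) to the first Gaussian in each term of (\ref{X}).

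Replacing $v'$ by $v'-(1,0)$ and $M$ by $M-1$ lowers $x$ by $1$ and $E$ by $k$. Replacing $v'$ by $v'+(0,1)$ and $N$ by $N-1$ lowers $y$ by $1$. Nothing else in the summand changes, so we obtain the two terms of (\ref{MoveA}).

The last term of (\ref{Pascal}) contributes only if $(e,e')=(-M,N)$. Taking depths then gives $QM+PN\le d-d'$, which is excluded. Finally, (\ref{MoveB}) follows from (\ref{MoveA}) and Lemma \ref{Basic}(1).
\cqfd

The moves in (\ref{MoveA}) alter only $x$ and $y$, and those in (\ref{MoveB}) alter only $\bar x$ and $\bar y$. Taking $P=Q=1$ in (\ref{MoveA}), and using parts (2) and (3) of Lemma \ref{Basic}, we recover the seed of \cite{Burge,FLW}:
\begin{equation}\label{Seed}
X^{1,1}_{1,1}(M,N)=\delta_{M,0}\delta_{N,0}.
\end{equation}

\section{The Burge transform}

\subsection{A summation formula}

We use the $q$-Saalsch\"utz sum in the following form \cite{SW}. For non-negative integers $L_1,L_2,K,\ell$,
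\begin{equation}\label{Saal}
\sum_{i=0}^Kq^{i(i+\ell)}\qb{L_1+L_2+K-i}{K-i}\qb{L_1}{i+\ell}\qb{L_2}{i}=\qb{L_1+K}{K+\ell}\qb{L_2+K+\ell}{K}.
\end{equation}

\begin{lemma}\label{Sum}
Let $M\equiv e$ and $N\equiv e'$. If $e(e'-e)\ge0$, or if $0\le 2e\le N+e'$, then
\begin{equation}\label{Sum1}
G(M,N;e,e')=\sum_{\sigma\equiv e}q^{(\sigma^2-e^2)/4}\gs{N,\tfrac12(M-\sigma)}\,G(\sigma,N-\sigma;e,e'-e).
\end{equation}
If also $N\ge0$, then
\begin{equation}\label{Sum2}
\qb{N}{\frac12(N-e')}=\sum_{\sigma\equiv e}q^{(\sigma^2-e^2)/4}\,G(\sigma,N-\sigma;e,e'-e).
\end{equation}
\end{lemma}

\Proof Since $G$ is unchanged on negating $(e,e')$, assume that $e\ge0$. Put $K=(M-e)/2$, $Y=(N-e')/2$, $\bar Y=(N+e')/2$ and $\sigma=2i+e$. Then
\[
G(\sigma,N-\sigma;e,e'-e)=\gs{i+e,Y-i}\gs{i,\bar Y-e-i}.
\]
If $K<0$ or $Y<0$, both sides of (\ref{Sum1}) vanish. If $Y\ge0$ and $\bar Y<e$, the hypothesis forces $e=0$, and again both sides vanish. In the remaining case, (\ref{Sum1}) is (\ref{Saal}) with $\ell=e$, $L_1=Y+e$ and $L_2=\bar Y-e$. Letting $M\to\infty$ gives (\ref{Sum2}).
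\cqfd

\subsection{Shrinking the rectangle}

Let $P<Q$. The shear $(v_1,v_2)\mapsto(v_1,v_1+v_2)$ maps the $(P,Q-P)$-rectangle into the $(P,Q)$-rectangle and preserves depth.

\begin{lemma}\label{BT}
Let $P<Q$, $0<d,d'<Q$, $M\equiv\alpha$ and $N\equiv\beta$. Then
\[
X^{P,Q}_{d,d'}(M,N)=\sum_{\sigma\equiv\alpha}q^{(\sigma^2-\alpha^2)/4}\gs{N,\tfrac12(M-\sigma)}\,X^{P,Q-P}_{d,d'}(\sigma,N-\sigma).
\]
\end{lemma}

\Proof By Lemma \ref{Chain}, both depths occur in the smaller rectangle. Consider a term of $X^{P,Q}_{d,d'}$ with data $(e,e')$ and $E$. The term of $X^{P,Q-P}_{d,d'}$ with the same $\lambda$ and $\theta$ has data $(e,e'-e)$ and
\[
E-h(h+\alpha)=E-(e^2-\alpha^2)/4.
\]
Lemma \ref{Basic}(4), applied in the smaller rectangle, gives $e(e'-e)\ge0$. Now apply (\ref{Sum1}) term by term.
\cqfd

\begin{lemma}\label{Top}
Let $pb/p'<r\le\min(p,b)$, and put
\begin{equation}\label{d0}
d^L=p'\lceil pa/p'\rceil-pa,\qquad d^R=p'r-pb,\qquad \alpha=r-\lceil pa/p'\rceil.
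\end{equation}
If $d^R<p'$ or $L\ge p'$, then
\[
B_{a,b,r}(L)=\sum_{\sigma\equiv\alpha}q^{(\sigma^2-\alpha^2)/4}X^{p,p'-p}_{d^L,d^R}(\sigma,L-\sigma).
\]
\end{lemma}

\Proof The two points are $v=(r_1,a-r_1)$, with $r_1=\lceil pa/p'\rceil$, and $v'=(r,b-r)$. For the term $(\lambda,\theta)$ of $X^{p,p'-p}_{d^L,d^R}$, we have $h+k=\lambda p'+\theta a$. Apply (\ref{Sum2}) with $N=L$, and with $e+e'$ in place of $e'$. The sum over $\sigma$ becomes
\[
(-1)^\theta q^{(h+k)(h+\alpha)+(1-\theta)\lambda d^L}\qb{L}{\frac12(L+a-b)-\lambda p'-\theta a},
\]
which is the corresponding term of (\ref{Bos}).

By Lemma \ref{Basic}(4), the first hypothesis of Lemma \ref{Sum} holds unless $\lambda=\theta=0$, $\alpha\beta<0$ and $d^R>p'$. In that case $d^R>d^L$ gives $\alpha>0>\beta$. The second hypothesis then holds, because $L\ge p'\ge\alpha-\beta$.
\cqfd

\section{The continued fraction of $p'/p$}

\subsection{Zones}

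Put $(\mu_0,\nu_0)=(p,p')$. Let $\mu_{j+1}$ be the smaller and $\nu_{j+1}$ the larger of $\mu_j$ and $\nu_j-\mu_j$, stopping at $(\mu_t,\nu_t)=(1,2)$. Thus $\nu_{j-1}=\mu_j+\nu_j$. Call $j<t$ a \emph{turn} if $\nu_j-\mu_j<\mu_j$, and let $\zeta(j)$ be the number of turns less than $j$.

If $p'/p$ has continued fraction $(c_0,\dots,c_n)$ with $c_n\ge2$, then $t=c_0+\dots+c_n-2$. The turns are the numbers $t_k=c_0+\dots+c_{k-1}-1$ for $1\le k\le n$. So $t$ is the rank, and $\zeta(j)$ the zone of $j$, as in \cite{FW}.

The matrix $C$ of \cite{BM,FW} is tridiagonal, with
\[
(C_{j,j-1},C_{j,j},C_{j,j+1})=\begin{cases}(-1,1,1)&\text{if $j$ is a turn},\\(-1,2,-1)&\text{otherwise}.\end{cases}
\]
We index it by $0,\dots,t$, and apply it to vectors $\hm=(m_0,\dots,m_t)$ with $m_t=0$.

\subsection{Takahashi lengths}

Put $K_0=(1,1)$ and $V_0=(0,1)$. Let $K_{j+1}=K_j+V_j$. Let $V_{j+1}=K_j$ if $j$ is a turn, and $V_{j+1}=V_j$ otherwise. Write $K_j=(\tilde\kappa_j,\kappa_j)$. The Takahashi lengths and their reflections are
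\[
\T=\{\kappa_0,\dots,\kappa_{t-1}\},\qquad \T'=\{p'-\kappa:\kappa\in\T\},
\]
and the $\tilde\kappa_j$ are the truncated Takahashi lengths. Induction on $j$ gives
\begin{equation}\label{KV}
(p,p')=\mu_jK_j+(\nu_j-\mu_j)V_j,\qquad \det(K_j,V_j)=(-1)^{\zeta(j)}.
\end{equation}
In particular, $K_t+V_t=(p,p')$. These lengths are needed only in Section 6.

\subsection{Descents}

Let $0<d_0<p'$. A \emph{descent} from $d_0$ consists of non-negative integers $\xi_j$ and $\eta_j$, for $1\le j\le t$, such that the numbers
\[
d_j=d_{j-1}-\xi_j\mu_j-\eta_j\nu_j
\]
satisfy
\begin{equation}\label{Desc}
0<d_j<\nu_j,\qquad (\xi_j+\eta_j)\nu_j\le d_{j-1}\qquad(1\le j\le t).
\end{equation}
Since $d_{j-1}<\mu_j+\nu_j$, this says the following. If $d_{j-1}<\nu_j$, nothing is subtracted. Otherwise, exactly one of $\mu_j$ and $\nu_j$ is subtracted, and the result must be positive. So $\xi_j,\eta_j\in\{0,1\}$ and $d_t=1$.

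We work with two descents, labelled $L$ and $R$, and call their entries the \emph{boundary variables}. On a symbol with subscript $j$, the superscripts $(+,-)$ mean $(R,L)$ if $\zeta(j)$ is even, and $(L,R)$ if $\zeta(j)$ is odd. From now on we write
\[
\xi_j=\xi_j^L+\xi_j^R,\qquad\eta_j=\eta_j^L+\eta_j^R.
\]
Define linear forms in the boundary variables by $\alpha_t=\beta_t=0$ and
\begin{equation}\label{ab}
\begin{split}
\beta_{j-1}&=\alpha_j+\beta_j+\eta_j^+-\eta_j^--\xi_j^++\xi_j^-,\\
\alpha_{j-1}&=\begin{cases}\beta_j-\xi_j^++\xi_j^-&\text{if $j-1$ is a turn},\\ \alpha_j+\eta_j^+-\eta_j^-&\text{otherwise}.\end{cases}
\end{split}
\end{equation}

\begin{lemma}\label{Diff}
The point of depth $d_j^+$ minus the point of depth $d_j^-$ is $(\alpha_j,\beta_j-\alpha_j)$ in the $(\mu_j,\nu_j-\mu_j)$-rectangle, and $(\alpha_j,\beta_j)$ in the $(\mu_j,\nu_j)$-rectangle.
\end{lemma}

\Proof The second claim follows from the first by the shear. The first holds for $j=t$, and we proceed downwards.

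In the $(\mu_j,\nu_j)$-rectangle, subtracting $\nu_j$ from a depth moves the point by $-(1,0)$, and subtracting $\mu_j$ moves it by $(0,1)$. So before step $j$, the difference was
\[
(\alpha_j+\eta_j^+-\eta_j^-,\ \beta_j-\xi_j^++\xi_j^-).
\]
If $j-1$ is not a turn, this rectangle is the $(\mu_{j-1},\nu_{j-1}-\mu_{j-1})$-rectangle. If it is a turn, we apply $v\mapsto v^*$ and exchange the two sides, which swaps the components of the difference. In both cases we obtain (\ref{ab}).
\cqfd

Thus $\alpha_j$ and $\beta_j$ depend only on $d_j^L$ and $d_j^R$. For descents from the values (\ref{d0}), we have $\alpha_0=\alpha$ and $\beta_0=b-a$.

\section{Fermionic expressions}

\subsection{Results}

A \emph{configuration} of length $L$ is a pair of descents, together with integers $m_0,\dots,m_t$ such that
\begin{equation}\label{Conf}
L=m_0\ge m_1\ge\dots\ge m_t=0,\qquad m_j\equiv\beta_j,\qquad \eta_j^L,\eta_j^R\le m_{j-1}.
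\end{equation}
Put $\sigma_t=0$, and for $1\le j\le t$ define
\begin{equation}\label{sMn}
\begin{gathered}
\sigma_{j-1}=\begin{cases}m_j+\xi_j&\text{if $j-1$ is a turn},\\ m_{j-1}-m_j-\xi_j&\text{otherwise},\end{cases}\\
M_j=m_{j-1}-m_j-\xi_j-\eta_j,\qquad n_j=\tfrac12(M_j-\sigma_j).
\end{gathered}
\end{equation}
By (\ref{ab}), $\sigma_j\equiv\alpha_j$ and $M_j\equiv\alpha_j$, so each $n_j$ is an integer. Finally, let $\Phi=\Phi_1+\dots+\Phi_t$, where
\begin{equation}\label{Phi}
\Phi_j=\tfrac14(\sigma_{j-1}^2-\alpha_{j-1}^2)+\tfrac12\eta_j^+(m_j-\beta_j)+\tfrac12\xi_j^-(M_j-\alpha_j).
\end{equation}

\begin{theorem}\label{Main}
Let $1\le a,b<p'$, $r=\lceil pb/p'\rceil$, $L\ge0$ and $L\equiv a+b$. Then
\begin{equation}\label{MainEq}
B_{a,b,r}(L)=\sum q^{\Phi}\prod_{j=1}^{t-1}\gs{m_j,n_j}',
\end{equation}
summed over the configurations of length $L$ whose descents start from
\[
d_0^L=p'\lceil pa/p'\rceil-pa,\qquad d_0^R=p'\lceil pb/p'\rceil-pb.
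\]
\end{theorem}

By (\ref{Refl}), this covers every $\chi^{p,p'}_{a,b,c}(L)$. The exponent $\Phi$ is a quadratic form, and the $n_j$ are linear forms, in the $m_j$ and the $4t$ boundary variables. These forms depend only on $p$ and $p'$. The sum runs over the lattice points of a polytope, and $a$ and $b$ enter only through the constant terms of the inequalities (\ref{Desc}).

\begin{note}\label{Compare}\rm
To compare with \cite{FW}, put $u_j^A=\pm\xi_{j+1}^A-\xi_j^A-\eta_j^A$ for $A\in\{L,R\}$. The sign is negative exactly when $j$ is a turn, and variables with subscript $0$ or $t+1$ are zero. Expanding (\ref{sMn}) and (\ref{Phi}) gives
\[
2n_j=u_j^L+u_j^R-(C\hm)_j,\qquad
\Phi=\tfrac14\hm^TC\hm-\tfrac14L^2-\tfrac12\sum_{j=0}^{t-1}u_j^+m_j+\tfrac14\gamma,
\]
where $\gamma$ involves only the boundary variables. So for fixed descents, the summand has the shape of that in \cite{FW}. The convention $\gs{0,n}'=1$ is the analogue of the particle annihilation used there, and it replaces the recursion of \cite{Welsh}. For $a,b\in\T\cup\T'$ the expression in \cite{FW} may be shorter than ours, since several descents can occur.
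\end{note}

The remaining hook difference polynomials need one more Gaussian.

\begin{theorem}\label{Hook}
Let $\lceil pb/p'\rceil<r\le\min(p,b)$ and $L\ge p'$. Then (\ref{MainEq}) holds with the following changes. The descent $R$ starts from $d_0^R=p'r-pb$, and the second condition in (\ref{Desc}) is dropped for its first step. The summand is multiplied by
\[
q^{\epsilon\,\zeta(1)\,\xi_1^R}\gs{\xi_1^R,\eta_1^R-\epsilon},
\]
where $\epsilon=1$ if $d_1^R+\mu_1<\nu_1$, and $\epsilon=0$ otherwise.
\end{theorem}

\begin{theorem}\label{Char}
Let $1\le r<p$ and $1\le s<p'$. Then
\begin{equation}\label{CharEq}
\chi^{p,p'}_{r,s}=\sum\frac{q^\Phi}{(q)_{n_1}\cdots(q)_{n_{t_1}}(q)_{m_{t_1+1}}}\prod_{j=t_1+2}^{t-1}\gs{m_j,n_j}'.
\end{equation}
The sum is over the descents from
\[
d_0^L=p'\lceil ps/p'\rceil-ps,\qquad d_0^R=p'r-p\lfloor p'r/p\rfloor,
\]
over $n_1,\dots,n_{t_1}\ge0$, and over $m_{t_1+1},\dots,m_t$ subject to those conditions in (\ref{Conf}) that do not involve $m_0,\dots,m_{t_1}$. For $1\le j\le t_1$, we use $M_j=\sigma_j+2n_j$ and $\sigma_{j-1}=M_j+\eta_j$. The quantities $m_0,\dots,m_{t_1}$ and $M_{t_1+1}$ then do not occur in $\Phi$.
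\end{theorem}

For example, take $(p,p')=(3,11)$. Here $t=4$, the turns are $2$ and $3$, and $\T\cup\T'$ omits $5$ and $6$. For $(r,s)=(2,5)$ we have $d_0^R=1$ and $d_0^L=7$. The three descents from $7$ are
\[
(7,7,4,1,1),\qquad(7,7,4,2,1),\qquad(7,7,2,2,1).
\]
With $k=\lceil m_3/2\rceil$ and $1/(q)_{-1}=0$, they give the three terms in
\[
\chi^{3,11}_{2,5}=\sum_{n_1,n_2,k\ge0}\frac{q^{(n_1+n_2+k)^2+(n_2+k)^2+k^2}}{(q)_{n_1}(q)_{n_2}}
\left(\frac{q^{n_2+2k}}{(q)_{2k}}+\frac{q^{n_2+2k-1}}{(q)_{2k-1}}+\frac{q^{-1}}{(q)_{2k-1}}\right).
\]
Both sides begin $1+q+2q^2+3q^3+5q^4+7q^5+10q^6$.

\subsection{The induction}

Fix $j$, depths $0<d_j^L,d_j^R<\nu_j$, and $m_j\ge0$ with $m_j\equiv\beta_j$. A \emph{continuation} is a choice of the variables with subscript greater than $j$ that satisfies (\ref{Desc}) and (\ref{Conf}). Let $\F_j(m_j;\sigma)$ be the sum of
\[
q^{\Phi_{j+1}+\dots+\Phi_t}\prod_{i=j+1}^{t}\gs{m_i,n_i}'
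\]
over the continuations with $\sigma_j=\sigma$. For $j=t$, this means $\F_t(m_t;\sigma)=\delta_{m_t,0}\delta_{\sigma,0}$. Note that the factor with $i=t$ is always $1$.

\begin{lemma}\label{Zero}
$\sum_\sigma\F_j(0;\sigma)=\delta_{d_j^L,d_j^R}$.
\end{lemma}

\Proof By (\ref{Conf}), a continuation has $m_i=\eta_i=0$ for $i>j$, and $\beta_i$ even for $i\ge j$. Suppose that $\alpha_i=\beta_i=0$ for some $i>j$, as is true for $i=t$. Then (\ref{ab}) gives $\beta_{i-1}=\xi_i^--\xi_i^+$. This is even, so it is zero, and $\alpha_{i-1}=\beta_{i-1}=0$. Hence the two descents coincide after step $j$, and $d_j^L=d_j^R$.

Conversely, if $d_j^L=d_j^R$ there is exactly one continuation, in which both descents subtract $\mu_i$ whenever a subtraction is required. In it, $\sigma_{i-1}=\pm\xi_i$, $M_i=-\xi_i$ and $\xi_i=2\xi_i^-$. So $\Phi_i=0$ for all $i>j$.
\cqfd

\begin{lemma}\label{Core}
If $m_j>0$, then
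\[
\F_j(m_j;\sigma)=q^{(\sigma^2-\alpha_j^2)/4}\,X^{\mu_j,\nu_j-\mu_j}_{d_j^-,d_j^+}(\sigma,m_j-\sigma).
\]
\end{lemma}

\Proof For $j=t$, both sides vanish by (\ref{Seed}). Assume the result for some $j\ge1$, and let $m_{j-1}>0$. We may suppose that $\sigma\equiv\alpha_{j-1}$, since otherwise both sides vanish.

By Lemma \ref{Basic}(1), the polynomial $X$ in the claim for $j-1$ is
\begin{equation}\label{Start}
X^{\mu_j,\nu_j}_{d,d'}(M,N),\qquad
(M,N)=\begin{cases}(m_{j-1}-\sigma,\sigma)&\text{if $j-1$ is a turn},\\(\sigma,m_{j-1}-\sigma)&\text{otherwise}.\end{cases}
\end{equation}
Here $d$ and $d'$ are the current depths of the sides that are labelled $-$ and $+$ at step $j$.

If $d'\ge\nu_j$, apply (\ref{MoveA}). This is allowed because $M+N>0$ and $d-d'<\mu_j$. Next, if $d\ge\nu_j$, apply (\ref{MoveB}). This is allowed because the second depth is now less than $d$. Discard the terms of depth zero. What remains is indexed by the possible $j$th steps of the two descents. Using Lemma \ref{Diff} to identify $y$ and $\bar x$, we find that (\ref{Start}) equals
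\begin{equation}\label{Moved}
\sum q^{\frac12\eta_j^+(m_j-\beta_j)+\frac12\xi_j^-(M_j-\alpha_j)}\,X^{\mu_j,\nu_j}_{d_j^-,d_j^+}(M_j,m_j),
\end{equation}
where $m_j=N-\xi_j$ and $M_j=M-\eta_j$. These relations agree with (\ref{sMn}), and they say exactly that $\sigma_{j-1}=\sigma$.

The terms with $m_j<0$ vanish. So do those with $m_j>m_{j-1}$, because then $M_j<0$. The conditions $\eta_j^L,\eta_j^R\le m_{j-1}$ hold automatically. It remains to show that, for $m_j\ge0$,
\begin{equation}\label{Step}
X^{\mu_j,\nu_j}_{d_j^-,d_j^+}(M_j,m_j)=\sum_{\sigma'\equiv\alpha_j}\gs{m_j,\tfrac12(M_j-\sigma')}'\,\F_j(m_j;\sigma').
\end{equation}

For $m_j>0$, this is Lemma \ref{BT} combined with the induction hypothesis.

For $m_j=0$, the right side is $\delta_{d_j^L,d_j^R}$ by Lemma \ref{Zero}. On the left, only the term $\sigma=0$ of Lemma \ref{BT} survives. By Lemma \ref{Basic}(3), the left side is therefore $0$ if $d_j^L\ne d_j^R$, and $\gs{0,M_j/2}$ otherwise. In the latter case $M_j$ is even, and
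\[
M_j=m_{j-1}-\xi_j-\eta_j\ge-1.
\]
So $M_j\ge0$ and the left side is $1$. This proves (\ref{Step}).

Substituting (\ref{Step}) into (\ref{Moved}), and multiplying by $q^{(\sigma^2-\alpha_{j-1}^2)/4}$, gives $\F_{j-1}(m_{j-1};\sigma)$.
\cqfd

\noindent{\it Proof of Theorem \ref{Main}: }
The right side of (\ref{MainEq}) is $\sum_\sigma\F_0(L;\sigma)$. For $L>0$, combine Lemmas \ref{Top} and \ref{Core}. For $L=0$, both sides equal $\delta_{a,b}$, by Lemmas \ref{Top}, \ref{Basic}(3) and \ref{Zero}.
\cqfd

\subsection{The remaining values of $r$}

\noindent{\it Proof of Theorem \ref{Hook}: }
Lemma \ref{Top} still applies, and only the passage from $j=1$ to $j=0$ in Lemma \ref{Core} changes. We first move the point on side $R$ repeatedly, until its depth is less than $\nu_1$. Then we move the point on side $L$ if necessary.

The point on side $R$ stays in the rectangle, so it makes at most $p'$ moves. Since $L\ge p'$, we have $M+N>0$ before each of them, and Lemma \ref{Move} applies as before. For the same reason, $M_1\ge-1$ when $m_1=0$, so (\ref{Step}) still holds.

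Consider the sequences of moves on side $R$ that subtract $\mu_1$ exactly $\xi$ times and $\nu_1$ exactly $\eta$ times, ending at depth $d_1^R$. The depth before the last move must be at least $\nu_1$. So all orders occur if $\epsilon=0$, and the last move must subtract $\nu_1$ if $\epsilon=1$.

If $\zeta(1)=0$, we are using (\ref{MoveA}). Beyond the factor shown in (\ref{Moved}), each pair consisting of a $\nu_1$-move and a later $\mu_1$-move contributes a factor $q$. Summing over the orders gives $\gs{\xi,\eta-\epsilon}$.

If $\zeta(1)=1$, we are using (\ref{MoveB}). Now each $\mu_1$-move paired with a later $\nu_1$-move contributes $q$, and the sum is $q^{\epsilon\xi}\gs{\xi,\eta-\epsilon}$.
\cqfd

\subsection{The limit $L\to\infty$}

\noindent{\it Proof of Theorem \ref{Char}: }
Use Theorem \ref{Main} with $a=s$ and $b=\lfloor p'r/p\rfloor$. Then $\lceil pb/p'\rceil=r$ and $0<d_0^R<p$. Since $\nu_j\ge p$ for $j\le t_1+1$, the descent $R$ subtracts nothing in these steps. Hence $\eta_j^+=0$ for $j\le t_1$, and $\xi_{t_1+1}^-=0$. This proves the last assertion of the theorem.

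For fixed descents, $M_1,\dots,M_{t_1}$ and $m_{t_1+1},\dots,m_t$ are affine functions of the $\sigma_j$ that do not involve $L$. So $\Phi$ is $\frac14\sum\sigma_j^2$ plus such a function, and a bound on $\Phi$ bounds every $\sigma_j$, uniformly in $L$.

For bounded $\sigma_j$, the quantities $m_1,\dots,m_{t_1}$ and $n_{t_1+1}$ tend to infinity with $L$. The corresponding Gaussians tend to the factors $1/(q)_{n_j}$ and $1/(q)_{m_{t_1+1}}$, with $n_j\ge0$. The omitted conditions in (\ref{Conf}) then hold automatically, by (\ref{ab}) and (\ref{sMn}). We may therefore take the limit coefficient by coefficient.
\cqfd

\section{When one fundamental form suffices}

\subsection{Statements}

By a \emph{fundamental form} we mean any sum
\begin{equation}\label{Fund}
\sum q^{\frac14\hm^TC\hm-\frac14L^2+\ell(\hm)}\prod_{j=1}^{t-1}\gs{m_j,n_j},\qquad 2n_j=u_j-(C\hm)_j.
\end{equation}
Here $u_1,\dots,u_t$ are arbitrary integers, and $\ell$ is an arbitrary affine function with rational coefficients. The sum is over those $\hm$ with $m_0=L$ for which $n_1,\dots,n_t$ are integers.

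More generally, a \emph{triangular system with $g$ Gaussians} is a set of positive integers $c_{jk}$, for $0\le j<k\le g+1$. Given $\bw\in\Z^{g+1}$, put
\[
m_j=w_j+\sum_{k>j}c_{jk}n_k\quad(0\le j\le g),\qquad f_\bw(L)=\sum\prod_{j=1}^g\binom{m_j+n_j}{m_j}.
\]
The sum is over $n_1,\dots,n_{g+1}\ge0$ with $m_0=L$ and all $m_j\ge0$. At $q=1$, the fundamental forms belong to one such system with $g=t-1$. This follows on solving (\ref{sMn}) downwards for the $m_j$, and shifting $n_t$ if necessary.

Put $\Lambda=2\cos(\pi/p')$. Say that $f_\bw$ \emph{represents} $(a,b)$ if it differs by $o(\Lambda^L)$ from the number of paths of length $L$ from $a$ to $b$. The error is large enough to absorb any terms from models with smaller $p'$.

\begin{theorem}\label{No1}
Let $p'\ge5$ be prime.
\begin{enumerate}
\item A fundamental form at $q=1$ represents $(a,b)$ only if $a,b\in\T\cup\T'$.
\item If, for some $b$, one triangular system represents $(a,b)$ for every $a$, then $g\ge(p'-3)/2$.
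\end{enumerate}
\end{theorem}

By \cite[Theorem 8.1]{FW}, the condition in (1) is also sufficient, and the bound in (2) is attained for $p=2$.

For the characters, let $\bx=(n_1,\dots,n_{t_1},m_{t_1+1},\dots,m_{t-1})$. Let $\Phi^\circ(\bx)=\frac14\sum\sigma_j^2$ be the value of $\Phi$ when all boundary variables vanish. This is a positive definite quadratic form. A \emph{fundamental series} is any sum
\[
F=\sum_\bx\frac{q^{\Phi^\circ(\bx)+\ell(\bx)}}{(q)_{n_1}\cdots(q)_{n_{t_1}}(q)_{m_{t_1+1}}}\prod_{j=t_1+2}^{t-1}\gs{m_j,n_j},
\]
where $\ell$ is affine with rational coefficients, and the $n_j$ with $t_1+1<j\le t$ are integers given by (\ref{Fund}). The fundamental forms for characters in \cite{Welsh} are of this type.

\begin{theorem}\label{No2}
Let $p\ge3$, and suppose that $F/\chi^{p,p'}_{r,s}\to1$ as $q\to1^-$, for some fundamental series $F$. If $p'$ is prime, then $s\in\T\cup\T'$. If $p$ is prime, then $r$ or $p-r$ is one of $\tilde\kappa_0,\dots,\tilde\kappa_{t-1}$.
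\end{theorem}

By (\ref{Poisson}) below, this hypothesis holds whenever $\chi^{p,p'}_{r,s}$ is $F$ plus characters of models with smaller $pp'$. For instance, $\chi^{3,11}_{2,5}$ has no such expression.

\subsection{Cyclotomic units}

Write $[k]=\sin(\pi k/p')/\sin(\pi/p')$, so that $[k]=[p'-k]$. If $p'$ is an odd prime, then $[2],\dots,[(p'-1)/2]$ are multiplicatively independent units of the $p'$th cyclotomic field \cite[Lemma 8.1 and Theorem 8.2]{Wash}. Let $\mathcal G$ be the group generated by the $[\kappa]$ with $\kappa\in\T$.

For $0\le\tau\le1$, define
\[
\phi_\tau(\tilde\kappa,\kappa)=(1-\tau)\frac{\pi\kappa}{p'}+\tau\frac{\pi\tilde\kappa}{p},\qquad
U_j(\tau)=\frac{\sin\phi_\tau(V_j)}{\sin\phi_\tau(K_j)}.
\]
Since $\phi_\tau(p,p')=\pi$, we have $U_t(\tau)=1$. Also $U_0(0)=1$, $U_1(0)=1/\Lambda$, and every $U_j(0)$ lies in $\mathcal G$. Ratios of sines of this kind are familiar from dilogarithm identities \cite{Kir}.

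\begin{lemma}\label{Sine}
For $0\le\tau<1$ and $1\le j<t$, we have $0<U_j<1$ and
\[
1-U_j^2=\prod_{i=0}^tU_i^{C_{ij}}.
\]
Moreover, $(-1)^{\zeta(j)}U_j$ is strictly decreasing in $\tau$.
\end{lemma}

\Proof Write $S(v)=\sin\phi_\tau(v)$. Then
\[
1-U_j^2=S(K_j-V_j)\,S(K_{j+1})/S(K_j)^2,
\]
and all the angles involved lie in $(0,\pi)$. Whether or not $j-1$ and $j$ are turns, the recurrences for $K_j$ and $V_j$ give
\[
U_{j-1}^{C_{j-1,j}}=\frac{S(K_j-V_j)}{S(V_j)},\qquad
U_j^{C_{jj}}U_{j+1}^{-1}=\frac{S(V_j)S(K_{j+1})}{S(K_j)^2}.
\]
This proves the first claims.

Now put $\mu=\mu_j$, $\mu'=\nu_j-\mu_j$, $\varphi=\phi_\tau(V_j)$ and $\psi=\phi_\tau(K_j)$. By (\ref{KV}), $\mu\psi+\mu'\varphi=\pi$ and
\[
(-1)^{\zeta(j)}\frac{d}{d\tau}\log U_j=-\frac{\pi}{pp'}(\mu\cot\varphi+\mu'\cot\psi).
\]
If $\mu,\mu'\ge2$, both angles are acute, so the bracket is positive. If $\mu=1$, then $\mu'\ge2$ and the bracket is $\cot\varphi-\mu'\cot\mu'\varphi$. This is positive because $x\cot x$ decreases on $(0,\pi)$. The case $\mu'=1$ is symmetric.
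\cqfd

Let $(r_0,s_0)$ be the solution of $p'r_0-ps_0=1$ with $0<s_0<p'$. By (\ref{KV}), it is $K_t$ or $V_t$, so $[s_0]\in\mathcal G$. The only descent from $1$ is trivial. Hence Theorem \ref{Main} shows that $B_{s_0,s_0,r_0}(L)$ is the fundamental form with $u_j=0$ and $\ell=0$. Likewise, for $p\ge2$, Theorem \ref{Char} shows that $\chi^{p,p'}_{r_0,s_0}$ is the fundamental series with $u_j=0$ and $\ell=0$.

\subsection{The polynomial case}

\noindent{\it Proof of Theorem \ref{No1}: }
Given a triangular system, define functions of $z>0$ by
\[
Y_0=z,\qquad x_k=\prod_{j<k}Y_j^{c_{jk}}\quad(1\le k\le g+1),\qquad Y_k=\frac1{1-x_k}\quad(1\le k\le g).
\]
On the interval where $x_1,\dots,x_g<1$, the function $x_{g+1}$ increases from $0$ to $\infty$ with positive derivative. Let $z_*$ be the point at which it equals $1$.

Consider the terms of $\sum_Lf_\bw(L)z^L$ with a given value of $n_{g+1}$. If this value is large, all the $m_j$ are automatically non-negative. We may then sum over $n_1,\dots,n_g$ in turn, using $\sum_n\binom{m+n}{m}x^n=(1-x)^{-m-1}$. The result is
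\[
x_{g+1}^{n_{g+1}}\prod_{j=0}^gY_j^{w_j}\prod_{j=1}^gY_j.
\]
For the finitely many other values of $n_{g+1}$, the same expression is an upper bound. So the generating function converges for $z<z_*$, and as $z\uparrow z_*$ it is asymptotic to
\[
\frac{A}{z_*-z}\prod_{j=0}^gY_j(z_*)^{w_j},
\]
where $A>0$ does not depend on $\bw$.

The number of paths of length $L$ from $a$ to $b$ is
\[
\frac2{p'}\sum_{k=1}^{p'-1}\sin\frac{\pi ka}{p'}\sin\frac{\pi kb}{p'}\Bigl(2\cos\frac{\pi k}{p'}\Bigr)^L.
\]
So if $f_\bw$ represents $(a,b)$, then $z_*=1/\Lambda$ and
\begin{equation}\label{Units}
[a][b]=A'\prod_{j=0}^gY_j(z_*)^{w_j},
\end{equation}
where $A'$ does not depend on $\bw$, $a$ or $b$.

In case (2), it follows that every $[a]=[a]/[1]$ lies in the group generated by $Y_0(z_*),\dots,Y_g(z_*)$. The relation $x_{g+1}(z_*)=1$ shows that this group has rank at most $g$. Hence $g\ge(p'-3)/2$.

In case (1), write $U_j=U_j(0)$. By Lemma \ref{Sine}, every solution of $2n_j=-(C\hm)_j$, $1\le j\le t$, satisfies
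\[
\prod_{j=1}^{t-1}(1-U_j^2)^{m_j}=U_1^{m_0}\prod_{j=1}^tU_j^{-2n_j}.
\]
Take the solution with $n_k=1$ and all other $n_j=0$. Induction on $k$ then gives $x_k(z_*)=U_k^2$, so every $Y_j(z_*)$ lies in $\mathcal G$. Comparing (\ref{Units}) with its instance $a=b=s_0$, we find that $[a][b]\in\mathcal G$. Multiplicative independence now forces $a,b\in\T\cup\T'$.
\cqfd

\subsection{The case of the characters}

We use the saddle point method, as in \cite{KKMM,Zag}.

\medskip\noindent{\it Proof of Theorem \ref{No2}: }
Put $q=e^{-\varepsilon}$. Poisson summation applied to (\ref{Rocha}) gives, as $\varepsilon\to0$,
\begin{equation}\label{Poisson}
\chi^{p,p'}_{r,s}\sim c(\varepsilon)\sin\frac{\pi r}p\sin\frac{\pi s}{p'},\qquad
\log c(\varepsilon)\sim\frac{\pi^2}{6\varepsilon}\Bigl(1-\frac6{pp'}\Bigr),
\end{equation}
where $c(\varepsilon)$ does not depend on $r$ or $s$.

Define
\[
\mathcal L(x)=-\int_0^x\log(1-e^{-y})\,dy,\qquad H(m,n)=\mathcal L(m)+\mathcal L(n)-\mathcal L(m+n).
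\]
The function $H$ is concave. Indeed, its Hessian has negative diagonal entries and determinant $1/(e^{m+n}-1)$. Put
\[
\Psi(\bx)=-\Phi^\circ(\bx)+\sum_{j=1}^{t-1}H(m_j,n_j).
\]
Here $m_j=\infty$ for $j\le t_1$, $n_{t_1+1}=\infty$, and $2n_j=-(C\hm)_j$ for $j>t_1+1$. Then $\Psi$ is strictly concave on the cone where all $m_j,n_j\ge0$. We first show that it has a critical point inside this cone.

Fix $0<\tau<1$. Let $\rho_j$ and $\omega_j$ be $\log U_j$ and $\log(1-U_j^2)$ evaluated at $0$, and let $\rho'_j$ and $\omega'_j$ be their values at $\tau$. Put
\begin{align*}
m_j^*&=2(-1)^{\zeta(j)}(\rho_j-\rho_j')&&(0\le j\le t),\\
n_j^*&=-(-1)^{\zeta(j)}(\omega_j-\omega_j')&&(1\le j<t).
\end{align*}
By Lemma \ref{Sine}, these are positive for $1\le j<t$, and $\omega_j=\sum_iC_{ij}\rho_i$, and likewise for $\omega'_j$. Since $C_{ij}=(-1)^{\zeta(i)+\zeta(j)}C_{ji}$, it follows that $2n_j^*=-(C\hm^*)_j$.

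Let $\Pi_j>\Pi_j'$ be the two numbers $U_j(0)^2$ and $U_j(\tau)^2$. Then
\[
e^{-m_j^*}=\Pi_j'/\Pi_j,\qquad e^{-n_j^*}=(1-\Pi_j)/(1-\Pi_j').
\]
So at $(m_j^*,n_j^*)$,
\begin{equation}\label{Grad}
\begin{split}
\partial_mH&=-\log(1-\Pi_j')=-\tfrac12(\omega_j+\omega_j'+n_j^*),\\
\partial_nH&=-\log\Pi_j=-(\rho_j+\rho_j'+\tfrac12m_j^*).
\end{split}
\end{equation}
Take a variation $\dot{\mathbf m}$ with $\dot m_0=\dot m_t=0$, and let $2\dot n_j=-(C\dot{\mathbf m})_j$. Using $\rho_t=\rho_t'=\rho_0=0$ and $m_0^*=-2\rho_0'$, we obtain
\[
\sum_{j=1}^{t-1}(\dot m_j\,\partial_mH+\dot n_j\,\partial_nH)
=\tfrac14\bigl(\dot{\mathbf m}^TC\hm^*+\hm^{*T}C\dot{\mathbf m}\bigr).
\]
By Note \ref{Compare}, the right side is the variation of $\Phi^\circ$.

Now let $\tau\to1$. The first coordinates of $K_j$ and $V_j$ show that $U_j(1)=0$ for $j\le t_1$, that $U_{t_1+1}(1)=1$, and that $0<U_j(1)<1$ for $t_1+1<j<t$. So $m_1^*,\dots,m_{t_1}^*$ and $n_{t_1+1}^*$ tend to infinity, and the corresponding derivatives in (\ref{Grad}) tend to zero. The other $m_j^*$ and $n_j^*$, for $1\le j<t$, have finite positive limits. The limit point $\bx^*$ is therefore an interior critical point of $\Psi$, and so is its unique maximum.

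Uniformly in $k$, we have $-\varepsilon\log(q)_k=\mathcal L(\varepsilon k)+O(\varepsilon|\log\varepsilon|)$. So for bounded $\varepsilon\bx$, a non-zero summand of $F$ is
\[
\exp\bigl(\varepsilon^{-1}(\Psi(\varepsilon\bx)+o(1))\bigr),
\]
where the arguments $n_j$ of $H$ are displaced by $O(\varepsilon)$. Every summand is also at most $q^{\Phi^\circ+\ell}(q)_\infty^{-t}$. Hence the terms with $\varepsilon\bx$ outside any given neighbourhood of $\bx^*$ form a vanishing fraction of $F$.

The same applies to the fundamental series $\chi^{p,p'}_{r_0,s_0}$. The two series are summed over cosets of the same lattice, and we match their terms by a fixed translation. As $\varepsilon\to0$ and $\varepsilon\bx\to\bx^*$, the logarithm of the ratio of matched terms converges. Its limit is a rational linear combination of the finite $m_j^*$ and $n_j^*$ and the derivatives (\ref{Grad}). So $F/\chi^{p,p'}_{r_0,s_0}$ tends to a product of rational powers of the non-zero numbers among
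\[
U_j(0),\qquad 1-U_j(0)^2,\qquad U_j(1),\qquad 1-U_j(1)^2.
\]

Let $p'$ be prime. Compare this limit with (\ref{Poisson}), and raise to a suitable even power $N>0$. We find that $[s]^N$, multiplied by an element of $\mathcal G$, lies in the $p$th cyclotomic field. It also lies in the $p'$th, and these fields meet in $\Q$. Being a positive rational unit, this product is $1$. So $[s]^N\in\mathcal G$, and $s\in\T\cup\T'$ by multiplicative independence.

When $p$ is prime, exchange the roles of the two fields. The $U_j(1)$, the $1-U_j(1)^2$ and $\sin(\pi r_0/p)/\sin(\pi/p)$, where non-zero, lie in the group generated by the units $\sin(\pi\tilde\kappa_j/p)/\sin(\pi/p)$ with $j<t$. The same argument then applies.
\cqfd

Two questions remain open. For composite $p'$ the numbers $[k]$ may satisfy multiplicative relations, and we do not determine which labels then admit one fundamental form. Nor do we know whether a larger system, of the size that Theorem \ref{No1}(2) requires, can cover all labels without boundary variables.

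\begin{thebibliography}{99}

\bibitem{ABBBFV} G.~E.~Andrews, R.~J.~Baxter, D.~M.~Bressoud, W.~H.~Burge, P.~J.~Forrester and G.~Viennot, \emph{Partitions with prescribed hook differences}, European J. Combin. {\bf 8} (1987) 341--350.

\bibitem{BM} A.~Berkovich and B.~M.~McCoy, \emph{Continued fractions and fermionic representations for characters of $M(p,p')$ minimal models}, Lett. Math. Phys. {\bf 37} (1996) 49--66.

\bibitem{BMS} A.~Berkovich, B.~M.~McCoy and A.~Schilling, \emph{Rogers-Schur-Ramanujan type identities for the $M(p,p')$ minimal models of conformal field theory}, Commun. Math. Phys. {\bf 191} (1998) 325--395.

\bibitem{Burge} W.~H.~Burge, \emph{Restricted partition pairs}, J. Combin. Theory Ser. A {\bf 63} (1993) 210--222.

\bibitem{FLW} O.~Foda, K.~S.~M.~Lee and T.~A.~Welsh, \emph{A Burge tree of Virasoro-type polynomial identities}, Int. J. Mod. Phys. A {\bf 13} (1998) 4967--5012.

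\bibitem{FW} O.~Foda and T.~A.~Welsh, \emph{On the combinatorics of Forrester-Baxter models}, in Physical Combinatorics, Progr. Math. {\bf 191}, Birkh\"auser, 2000; arXiv:math/0002100.

\bibitem{FB} P.~J.~Forrester and R.~J.~Baxter, \emph{Further exact solutions of the eight-vertex SOS model and generalizations of the Rogers-Ramanujan identities}, J. Stat. Phys. {\bf 38} (1985) 435--472.

\bibitem{KKMM} R.~Kedem, T.~R.~Klassen, B.~M.~McCoy and E.~Melzer, \emph{Fermionic sum representations for conformal field theory characters}, Phys. Lett. B {\bf 307} (1993) 68--76.

\bibitem{Kir} A.~N.~Kirillov, \emph{Dilogarithm identities}, Progr. Theoret. Phys. Suppl. {\bf 118} (1995) 61--142.

\bibitem{RC} A.~Rocha-Caridi, \emph{Vacuum vector representations of the Virasoro algebra}, in Vertex Operators in Mathematics and Physics, Springer, 1985.

\bibitem{SW} A.~Schilling and S.~O.~Warnaar, \emph{A generalization of the $q$-Saalsch\"utz sum and the Burge transform}, in Physical Combinatorics, Progr. Math. {\bf 191}, Birkh\"auser, 2000; arXiv:math/9909044.

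\bibitem{Wash} L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd edition, Springer, 1997.

\bibitem{Welsh} T.~A.~Welsh, \emph{Fermionic expressions for minimal model Virasoro characters}, Mem. Amer. Math. Soc. {\bf 175} (2005), no.~827; arXiv:math/0212154.

\bibitem{Zag} D.~Zagier, \emph{The dilogarithm function}, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
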